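\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bep}{\bar\epsilon}
\newcommand{\en}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vs}{\varsigma}

\begin{document}

\begin{frontmatter}
\title{Sharp blow-up rates of ground states for a nonlinear Schr\"odinger system with attractive and repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states of a planar two-component Bose--Einstein condensate with attractive intraspecies interactions $a_1,a_2$ and a repulsive interspecies interaction. Guo, Zeng and Zhou proved that both components blow up as $(a_1,a_2)\nearrow(a^*,a^*)$. They left the rate open when the components share a trap, and when the traps have different centers but one component collapses exponentially faster. We determine the rates of both components in both cases, with exact constants and with no restriction on the relative speed of $a_1$ and $a_2$. In a common trap $|x|^p$, $p>0$, we also find the asymptotics of the energy and the positions of the peaks. The two widths are asymptotically equal whenever $a^*-a_1$ and $a^*-a_2$ are comparable. When $a_1\le a_2$, the peaks separate if and only if $(a^*-a_1)\ln(a^*-a_2)\to0$.
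\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1u_1=\mu_1u_1+a_1u_1^3-\beta u_2^2u_1&\text{in }\R^2,\\
-\Delta u_2+V_2u_2=\mu_2u_2+a_2u_2^3-\beta u_1^2u_2&\text{in }\R^2,
\end{cases}
\end{equation}
which models a two-component Bose--Einstein condensate. Atoms of the same species attract ($a_i>0$), and the two species repel with a fixed strength $\beta>0$. The traps are
\[
V_i(x)=|x-x_i|^{p_i},\qquad p_i>0,\quad i=1,2.
\]
By ground states we mean minimizers of
\begin{equation}\label{min}
\en=e(a_1,a_2):=\inf\big\{E(u_1,u_2):\ u_i\in H^1(\R^2),\ \|u_i\|_2=1\big\},
\end{equation}
where
\[
E(u_1,u_2)=\sum_{i=1}^2\int\Big(|\nabla u_i|^2+V_iu_i^2-\frac{a_i}2u_i^4\Big)+\beta\int u_1^2u_2^2 .
\]
Integrals are over $\R^2$ unless stated otherwise.

Let $Q$ be the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ \cite{GNN,K}. Put $a^*=\|Q\|_2^2$, $q=Q/\|Q\|_2$ and $q_{\ep,y}=\ep^{-1}q((\cdot-y)/\ep)$. The Gagliardo--Nirenberg inequality \cite{W1} states that
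\[
D(u):=\|\nabla u\|_2^2-\frac{a^*}2\|u\|_4^4\ge0\qquad\text{if }\|u\|_2=1,
\]
with equality for $u=q_{\ep,y}$. Problem \eqref{min} has non-negative minimizers when $0<a_1,a_2<a^*$, and $\en\to0$ as $(a_1,a_2)\nearrow(a^*,a^*)$; see \cite[Theorem 1.1]{GZZ} and, for existence, also \cite{BC}.

Throughout, $(a_1,a_2)\nearrow(a^*,a^*)$ along an arbitrary sequence whose index is omitted, and $(u_1,u_2)$ is any non-negative minimizer. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. Set
\[
\eta_i=1-\frac{a_i}{a^*},\qquad \ep_i=\Big(\frac{a^*}2\int u_i^4\Big)^{-1/2},\qquad y_i=\int x\,u_i^2,
\]
\[
t=\frac{\ep_2}{\ep_1},\qquad d=\frac{|y_1-y_2|}{\ep_1},\qquad H_p(z)=\int|x+z|^pq^2(x)\,dx,\qquad h_p=H_p(0).
\]
By Lemma \ref{basic} below, $\ep_iu_i(y_i+\ep_i\,\cdot)\to q$ in $H^1$, and every global maximum point of $u_i$ lies within $o(\ep_i)$ of $y_i$. The problem is therefore to find the widths $\ep_i$ and the centers $y_i$. For $\beta=0$, Guo and Seiringer \cite{GS} showed that $\ep_i\sim\bep_i$, where
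\[
\bep_i:=\Big(\frac{2\eta_i}{p_ih_{p_i}}\Big)^{\frac1{p_i+2}} .
\]

For $\beta>0$, Guo, Zeng and Zhou \cite{GZZ} treated two cases. If $x_1\ne x_2$, they recovered these one-component rates as long as neither $\bep_i$ is exponentially small in terms of the other. Beyond that range they left the rate of the narrower component open \cite[Remark 3.1]{GZZ}. If $V_1=V_2$ and $\eta_1\asymp\eta_2$, they proved that $d\to\infty$ and estimated $\en$ and $\ep_i$ up to logarithmic factors. Again they left the rate open \cite[Remark 1.1]{GZZ}, and Nguyen \cite{N} later recorded the same gap. We answer both questions and remove the assumption $\eta_1\asymp\eta_2$.

We begin with traps having different centers.

\begin{thm}\label{thm1}
Let $x_1\ne x_2$, number the components so that $\bep_1\ge\bep_2$, and set
\[
A_0=\frac1{\bep_1}\,q\Big(\frac{|x_1-x_2|}{\bep_1}\Big),\qquad
\Gamma=\frac{2\pi A_0^2}{p_2h_{p_2}\bep_2^{\,p_2}\ln^2\bep_2}.
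\]
Then $\ep_1\sim\bep_1$ and $|y_i-x_i|=o(\bep_1)$ for $i=1,2$. Moreover:
\begin{itemize}
\item[\rm(i)] If $\Gamma\to\Gamma_0\in[0,\infty)$, then $\ep_2\sim s_0\bep_2$, where $s_0$ is the positive root of $s^{p_2+2}+\Gamma_0s^2=1$. Also $|y_2-x_2|=o(\ep_2)$.
\item[\rm(ii)] If $\Gamma\to\infty$, then
\[
\ep_2\sim\frac{\sqrt{\eta_2}}{2\sqrt\pi A_0}\ln\frac{A_0^2}{\eta_2}.
\]
\end{itemize}
\end{thm}

Thus the one-component rate holds if and only if $\Gamma\to0$. The rate in (ii) depends neither on $p_2$ nor on $\beta$.

Next we consider a common trap, centered at the origin:
\begin{equation}\label{common}
V_1=V_2=|x|^p,\qquad \eta_1\ge\eta_2 .
\end{equation}
Since $E(u_2,u_1)-E(u_1,u_2)=(\eta_1-\eta_2)(\ep_2^{-2}-\ep_1^{-2})$, we have $t\le1$, after exchanging the labels if $\eta_1=\eta_2$. Put
\[
\eta=\eta_1+\eta_2,\qquad \sigma=\eta_1|\ln\eta_2|,\qquad c_p=\min\{1,2^{1-p}\}.
\]
For $0<\tau<1$ and any unit vector $n$, define the scattering energy
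\begin{equation}\label{J}
J(\tau)=\min_{\chi\in H^1(\R^2)}\Big\{\|\chi\|_{H^1}^2+\beta\int q_{\tau,0}^2\,(e^{n\cdot x}+\chi)^2\Big\}.
\end{equation}

\begin{thm}\label{thm2}
Assume \eqref{common} and $\sigma\to0$. Set $L=\frac12\ln\frac1\sigma$ and $\kappa=L^{\min\{p,1\}}\eta_2/\eta$.
\begin{itemize}
\item[\rm(i)] We have
\[
\ep_1\sim\ep_*:=\Big(\frac{2\eta}{pc_pL^p}\Big)^{\frac1{p+2}},\qquad
\en\sim\frac{p+2}p\,\frac\eta{\ep_*^2},\qquad d\sim L .
\]
\item[\rm(ii)] Let $p\ge1$. If $\kappa\to\infty$, then $t\to1$. If $\kappa\to\kappa_0\in(0,\infty)$, then $t$ tends to the unique minimum point of $\kappa_0\tau^{-2}+\ln J(\tau)$ in $(0,1)$. If $\kappa\to0$, then $t\sim\sqrt{\kappa|\ln\kappa|}$.
\item[\rm(iii)] Let $p<1$ and $\kappa\to\kappa_0\in[0,\infty]$. Then $t^{p+2}\to\min\{1,\kappa_0/h_p\}$. If $\kappa_0=0$, then $t$ is determined up to a factor $1+o(1)$ by
\[
h_pt^{p+2}+\frac{L^{p-1}t^2}{2|\ln t|}\sim\kappa .
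\]
\item[\rm(iv)] If $p>1$, then $y_1+y_2=o(L\ep_1)$. If $p=1$, then $y_1/\ep_1+y_2/\ep_2=o(L)$. If $p<1$, then $\min_i|y_i|=o(\ep_1)$, and $y_2=o(\ep_1)$ whenever $\limsup t<1$.
\end{itemize}
\end{thm}

In the regime of \cite[Theorem 1.3]{GZZ}, both widths are thus asymptotic to $\ep_*$, whatever the limit of $\eta_2/\eta_1$. That limit and $\beta$ appear at the next order. Below, $I_0,I_1,K_0$ are modified Bessel functions, and $c_*=\lim_{r\to\infty}r^{1/2}e^rq(r)$.

\begin{thm}\label{thm3}
Assume \eqref{common} and $\eta_2/\eta\to\vartheta\in(0,\frac12]$. Let $\vs_0\ge0$ be the unique solution of $I_1(\vs_0)/I_0(\vs_0)=1-2\vartheta$. Then
\[
\ep_1\sim\ep_2\sim\Big(\frac{2^{p+1}\eta}{pc_p|\ln\eta|^p}\Big)^{\frac1{p+2}},\qquad
\frac{\ep_1}{\ep_2}=1+\frac{2\vs_0+o(1)}{|\ln\eta|},
\]
and
\[
d=\frac12|\ln\eta|+\frac14\ln|\ln\eta|+\frac12\ln\Big(\frac{\pi^{3/2}}{\sqrt2}\,\beta c_*^4\,e^{-\vs_0}I_0(\vs_0)\Big)+o(1).
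\]
\end{thm}

In the remaining regime the components do not separate.

\begin{thm}\label{thm4}
Assume \eqref{common} and $\sigma\to\sigma_0\in(0,\infty]$. For $s>0$ and $z_1,z_2\in\R^2$ let
\[
\mathcal R(s,z_1,z_2)=\frac1{s^2}\Big(1+\frac{4\pi}{\sigma_0}q^2(z_1-z_2)\Big)+s^p\big(H_p(z_1)+|z_2|^p\big).
\]
Then $\en\sim\eta_1^{p/(p+2)}\min\mathcal R$. The sequence $(\ep_1\eta_1^{-1/(p+2)},y_1/\ep_1,y_2/\ep_1)$ is bounded, and all its limit points minimize $\mathcal R$. Furthermore,
\[
t\sim\frac{\sqrt{\eta_2}\,|\ln\eta_2|}{2\sqrt\pi\,q(d)} .
\]
In particular, if $\sigma_0=\infty$, then $\ep_1\sim\bep_1$ and $y_1,y_2=o(\ep_1)$.
\end{thm}

\begin{rem}
If $x_1\neq x_2$ or $V_1=V_2$, every sequence of parameters has a subsequence to which these theorems apply. We do not treat a common center with $p_1\ne p_2$. We also make no uniqueness claim for the minimizers of \eqref{min}, or for those of $\mathcal R$ when $\sigma_0<\infty$.
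\end{rem}

The results come from the way the tail of the wider component is scattered by the narrower one. As $t\to0$, this costs an energy of order $1/|\ln t|$. That law and the associated logarithmic cut-off are classical in two dimensions; see \cite{LY}. We control the remainders by Weinstein's coercivity estimate \cite{W2}. The width $\ep_2$ often contributes too little energy to be read off from $\en$. When $t\to0$ we obtain it from a virial identity instead.

The case of attractive coupling was studied in \cite{GZZ2,GLWZ,PZZZ}. Logarithmic corrections also occur for a single component repelled by a Dirichlet boundary \cite{GLZ}. For repulsive coupling, the recent paper \cite{GLS} constructs solutions concentrating at distinct points, under a condition on the two frequencies that makes the interaction negligible.

Section 2 contains preliminary estimates. In Section 3 we prove a balance law for a narrow component and deduce Theorem \ref{thm1}. Theorems \ref{thm2}--\ref{thm4} are proved in Section 4, and two auxiliary lemmas in the appendix.

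\section{Preliminary Estimates}

We first list some standard facts. We have $\|\nabla q\|_2^2=\frac{a^*}2\|q\|_4^4=1$. The function $q$ is strictly decreasing, $0<c_*<\infty$, and $q'(r)/q(r)\to-1$ \cite{GNN}. Hence
\begin{equation}\label{q}
|\nabla q|\le Cq,\qquad q(\xi+x)\le Cq(\xi)(1+|x|)^{1/2}e^{|x|},
\end{equation}
and $q(x-rn)/q(r)\to e^{n\cdot x}$ in $C^1_{\rm loc}$ as $r\to\infty$.

The function $H_p$ is smooth and radial, and $\Delta H_p=p^2|x|^{p-2}*q^2>0$. Thus $H_p'(r)>0$ for $r>0$, $H_p''(0)>0$, and $H_p(r)\asymp(1+r)^p$. Taylor expansion gives, as $r\to\infty$,
\begin{equation}\label{H}
H_p(r)=r^p+O(r^{p-2}),\qquad H_p'(r)\sim pr^{p-1},\qquad 1-H_1'(r)\sim cr^{-2}
\end{equation}
with $c>0$. For $p\ge1$, Jensen's inequality gives $H_p(r)\ge r^p$.

Let $G_s(x)=\frac1{2\pi}K_0(s|x|)$ be the Green function of $-\Delta+s^2$, and let $G=G_1$. Then
\begin{equation}\label{G}
\Big|G+\frac{\ln|x|}{2\pi}\Big|\le C(1+|x|),\qquad
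\Big|\nabla G+\frac x{2\pi|x|^2}\Big|\le C,\qquad |\nabla G|\le\frac1{2\pi|x|}.
\end{equation}

The operator $\mathcal L=-\Delta+1-3Q^2$ is non-negative on $q^\perp$. Moreover, by \cite{W2,K},
\begin{equation}\label{coer}
\langle\mathcal L\phi,\phi\rangle\ge c\|\phi\|_{H^1}^2-C\langle\phi,q\rangle^2
\quad\text{if }\ \phi\perp\partial_1q,\ \partial_2q,\ q+x\cdot\nabla q .
\end{equation}
If $\|q+\phi\|_2=1$, then $\langle\phi,q\rangle=-\frac12\|\phi\|_2^2$, and the equation for $q$ gives
\begin{equation}\label{exp}
D(q+\phi)=\|\phi\|_{H^1}^2-\frac{a^*}2\int\phi^2(6q^2+4q\phi+\phi^2).
\end{equation}
The right side is at most $\|\phi\|_{H^1}^2$. For small $\phi$ it equals $\langle\mathcal L\phi,\phi\rangle+O(\|\phi\|_{H^1}^3)$.

We write $\en=F_1+F_2+\beta\int u_1^2u_2^2$, where
\[
F_i=D(u_i)+\eta_i\ep_i^{-2}+\int V_iu_i^2 ,
\]
and we set
\[
w_i=\ep_iu_i(y_i+\ep_i\,\cdot)=q+\phi_i,\qquad \zeta_i=\frac{y_i-x_i}{\ep_i},
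\]
\[
\nu_i=-\mu_i\ep_i^2,\qquad \theta_i=\ep_i^2\Big(F_i+\beta\int u_1^2u_2^2\Big)\le\ep_i^2\en.
\]

\begin{lem}\label{basic}
For $i=1,2$ we have $\ep_i\to0$, $\theta_i\to0$, $0\le1-\nu_i\le2\theta_i$, and
\[
\|\phi_i\|_{H^1}^2\le CD(w_i)\le C\theta_i,\qquad w_i(x)\le Ce^{-3|x|/4}.
\]
All global maximum points of $w_i$ tend to $0$. For each $p>0$, uniformly in $z\in\R^2$,
\begin{equation}\label{pot}
\int|x+z|^pw_i^2=H_p(z)\big(1+O(\|\phi_i\|_2)\big).
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Since $\int V_iu_i^2\le\en\to0$, half of the mass of $u_i$ lies in a ball of radius $o(1)$. Hence $\ep_i\to0$ and $\theta_i\to0$. Testing \eqref{sys} with $u_i$ gives $1-\nu_i=\theta_i+\eta_i\le2\theta_i$.

We drop the index $i$. The functions $w\geq0$ satisfy $\|w\|_2^2=\frac{a^*}2\|w\|_4^4=1$ and $D(w)\to0$. By concentration-compactness \cite{L} and the uniqueness of $Q$, a translate of $w$ converges to $q$ in $H^1$. The implicit function theorem then provides $s\to1$ and a translate $\tilde w$ of $w$ such that $\phi=s\tilde w(s\,\cdot)-q$ tends to $0$ in $H^1$ and satisfies the orthogonality conditions in \eqref{coer}. By \eqref{coer} and \eqref{exp}, $\|\phi\|_{H^1}^2\le CD(w)$. Also $s^2=\frac{a^*}2\|q+\phi\|_4^4=1+O(\|\phi\|_{H^1})$. Therefore $\|\tilde w-q\|_{H^1}^2\le CD(w)$.

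Since $\beta>0$ and $V_i\ge0$, we have $(-\Delta+\nu)\tilde w\le a^*\tilde w^3$. Thus $\tilde w\le a^*G_{\sqrt\nu}*\tilde w^3$. The right side converges uniformly to $a^*G*q^3=q$, because both factors converge in $L^2$. Together with $\tilde w\to q$ in $L^2$, this forces the maximum points of $\tilde w$ to tend to $0$. It also gives $(-\Delta+\frac9{16})\tilde w\le0$ outside a fixed ball, so $\tilde w\le Ce^{-3|x|/4}$ by comparison.

Finally, $|\tilde w^2-q^2|\le Ce^{-3|x|/4}|\tilde w-q|$. The center of mass of $\tilde w^2$ is therefore $O(\|\tilde w-q\|_2)$, and all the estimates pass from $\tilde w$ to $w$. The same pointwise bound gives \eqref{pot}. \qed

\medskip
Put $\xi=(y_2-y_1)/\ep_1$, so that $|\xi|=d$. Let $\omega(x)=t^{-2}w_2^2((x-\xi)/t)$, which is a probability density. The first equation of \eqref{sys} becomes
\begin{equation}\label{w1}
-\Delta w_1+\big(\nu_1+\ep_1^{p_1+2}|x+\zeta_1|^{p_1}+\beta\omega\big)w_1=a_1w_1^3 .
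\end{equation}

\section{Mass Concentration: Case of $x_1\ne x_2$}

\subsection{A balance law for the narrow component}

The next proposition holds for arbitrary $x_1,x_2$ and is used again in Section 4.

\begin{prop}\label{needle}
Suppose that $t\to0$ and $\theta_1(1+d)^{p_1+1}\to0$. If $p_2<1$, suppose also that $|y_2-x_2|=O(\ep_1)$. Then
\begin{equation}\label{balance}
\frac{2\eta_2}{\ep_2^2}\sim p_2h_{p_2}\ep_2^{p_2}+B,\qquad B:=\frac{2\pi q(d)^2}{\ep_1^2\ln^2t}.
\end{equation}
If in addition $B=O(\ep_2^{p_2})$, then $\zeta_2\to0$.
\end{prop}

\noindent{\bf Proof.}
{\em Step 1: The tail of $w_1$.} Let $\delta=1/(10+d)$, so that $\theta_1=o(\delta^{p_1+1})$. Uniformly for $\frac45\le s\le1$,
\[
c\,q\,e^{(1-s)|x|}\le G_s\le C\Big(1+\ln_+\frac1{|x|}\Big)q\,e^{(1-s)|x|}.
\]
By \eqref{q} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{conv}
G_s*\big(e^{-3|\cdot|/2}|\psi|\big)\le C\|\psi\|_2\,q\,e^{(1-s)|x|}\qquad\text{for }\psi\in L^2 .
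\end{equation}
Eventually $\nu_1\ge(1-\delta)^2$, so $w_1\le a^*G_{1-\delta}*w_1^3\le Cqe^{\delta|x|}$.

We rewrite \eqref{w1} as
\[
w_1=k-\beta G*(\omega w_1),\qquad k=G*g,\qquad g=a_1w_1^3+bw_1,
\]
where $b=1-\nu_1-\ep_1^{p_1+2}|x+\zeta_1|^{p_1}$. By Lemma \ref{basic},
\[
|b|\le C\theta_1(1+|x|)^{p_1}\le o(\delta)e^{\delta|x|},
\]
so $|b|w_1\le o(\delta)G_{1-2\delta}$. The identity $G*G_s=(G_s-G)/(1-s^2)$ for $|x|\ge1$, and the Cauchy--Schwarz inequality for $|x|\le1$, give $G*G_{1-2\delta}\le C\delta^{-1}qe^{2\delta|x|}$. By \eqref{conv}, also $|G*(a_1w_1^3-a^*q^3)|\le o(1)q$. Hence
\[
|k-q|\le o(1)\,qe^{2\delta|x|},\qquad |g|\le Cqe^{2\delta|x|}.
\]
Since $\delta d\le1$, \eqref{q} and interior gradient estimates for $-\Delta k+k=g$ yield
\begin{equation}\label{k}
k(\xi)\sim q(d),\qquad |\nabla k(\xi+x)|\le Cq(d)e^{2|x|}.
\end{equation}

{\em Step 2: The function $w_1$ at the scale of $u_2$.} Set
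\[
f(x)=\frac{w_1(\xi+tx)}{q(d)},\quad \tilde k(x)=\frac{k(\xi+tx)}{q(d)},\quad \rho=\beta w_2^2f,\quad m=\int\rho .
\]
Then $\tilde k(0)\to1$, $|\nabla\tilde k|\le Cte^{2t|x|}$, and
\begin{equation}\label{f}
f(x)=\tilde k(x)-\int G(t(x-y))\rho(y)\,dy .
\end{equation}
By \eqref{w1}, $|\Delta f|\le Cf$ on $B_2(0)$. Since $w_2\to q$, Harnack's inequality gives $f\le Cm$ on $B_1(0)$. The last bound in \eqref{G} implies
\[
2\pi\big[G(ty)-G(t(x-y))\big]\le\ln(1+|x|)+\ln_+\frac1{|y|}.
\]
Subtracting \eqref{f} at $0$ from \eqref{f} at $x$, we obtain
\[
f\le C(m+t)e^{|x|/4},\qquad \rho\le C(m+t)e^{-5|x|/4}.
\]
Now \eqref{f} at $x=0$ reads $f(0)=\tilde k(0)-\frac m{2\pi}|\ln t|+O(m+t)$. Therefore
\[
m\sim\frac{2\pi}{|\ln t|},\qquad f\le Cme^{|x|/4}.
\]
Differentiating \eqref{f} and using \eqref{G}, we find
\[
\nabla f(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\rho(y)\,dy+O(te^{2t|x|}).
\]
The usual symmetrization in $x$ and $y$ then gives
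\begin{equation}\label{sym}
\begin{split}
\beta\int w_2^2\,\nabla(f^2)&=2\int\rho\,\nabla f=O(tm),\\
\beta\int w_2^2\,x\cdot\nabla(f^2)&=2\int\rho\,x\cdot\nabla f=\frac{m^2}{2\pi}+O(tm).
\end{split}
\end{equation}

{\em Step 3: The virial identity.} Write $p=p_2$, $\zeta=\zeta_2$ and $A=q(d)/\ep_1$. Then $A^2m^2/(2\pi)\sim B$ and $A^2tm=o(B)$. Let
\[
W(x)=(V_2+\beta u_1^2)(y_2+\ep_2x)=\ep_2^p|x+\zeta|^p+\beta A^2f^2 .
\]
We keep $u_1$ fixed and compare $u_2$ with its translates, with its dilates about $y_2$, and with $q_{\ep_2,y_2}$. The bounds above justify differentiation under the integral, and we get
\begin{equation}\label{vir}
\begin{gathered}
\int w_2^2\,\nabla W=0,\qquad 2D(u_2)+\frac{2\eta_2}{\ep_2^2}=\int w_2^2\,x\cdot\nabla W,\\
0\le D(u_2)\le\int W(q^2-w_2^2).
\end{gathered}
\end{equation}

Put $N=\ep_2^p(1+|\zeta|)^{p-1}$. Uniformly in $\zeta$, the functions $|x+\zeta|^{p-1}e^{-|x|/2}$ and $(|x+\zeta|^p-|\zeta|^p)e^{-|x|/2}$ have $L^2$ norm $O((1+|\zeta|)^{p-1})$. Also $|w_2^2-q^2|\le Ce^{-3|x|/4}|\phi_2|$ and $\int(w_2^2-q^2)=0$. Thus \eqref{sym} and \eqref{vir} give $D(u_2)=o(N+B)$ and
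\begin{align}
\ep_2^p\nabla H_p(\zeta)&=o(N)+O(A^2tm),\label{force}\\
\frac{2\eta_2}{\ep_2^2}&=\ep_2^p\int q^2\,x\cdot\nabla|x+\zeta|^p+B+o(N+B).\label{dil}
\end{align}

If $\zeta\to0$, then $N\sim\ep_2^p$ and the integral in \eqref{dil} tends to $ph_p$. This proves \eqref{balance} in that case.

Suppose instead that $|\zeta|\ge c>0$ along a subsequence. By \eqref{H} and \eqref{force}, $N=O(A^2tm)=o(B)$. The first term on the right of \eqref{dil} is $O(N)$, so $2\eta_2\ep_2^{-2}\sim B$. It remains to check that $\ep_2^p=o(B)$, which also proves the last assertion. For $p\ge1$ this follows from $\ep_2^p\le N$. For $p<1$ we have $1+|\zeta|\le C/t$, so
\[
\ep_2^p\le Ct^{p-1}N\le CA^2t^pm=o(B).\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm1}}

Let $e_i$ be the ground state energy of the $i$th component alone, so that $F_i\ge e_i$. Testing with $q_{\bep_i,x_i}$ gives $e_i\le\frac{p_i+2}2h_{p_i}\bep_i^{\,p_i}$. By \cite[Lemma 3.1]{GZZ}, $\en\le e_1+e_2+Ce^{-c/\bep_1}$ for some $c,C>0$. Therefore
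\begin{equation}\label{Fi}
F_i+\beta\int u_1^2u_2^2\le\frac{p_i+2}2h_{p_i}\bep_i^{\,p_i}+Ce^{-c/\bep_1},\qquad i=1,2.
\end{equation}

Suppose $\bep_i\ge\bep_1^{\,2}$, which always holds for $i=1$. Write $s=\ep_i/\bep_i$ and $p=p_i$. Then \eqref{Fi} and \eqref{pot} give $s\asymp1$, $\zeta_i=O(1)$ and $\theta_i=O(\eta_i)$. Dividing \eqref{Fi} by $\bep_i^{\,p}$ and using Lemma \ref{basic}, we get
\[
\frac{c\|\phi_i\|_2^2}{\eta_i}+\frac p2h_ps^{-2}+s^pH_p(\zeta_i)\le\frac{p+2}2h_p+C\|\phi_i\|_2+C\eta_i .
\]
The function $\frac p2h_ps^{-2}+s^pH_p(\zeta)$ has a unique, non-degenerate minimum at $(1,0)$, with value $\frac{p+2}2h_p$. By Young's inequality, $|s-1|^2+|\zeta_i|^2=O(\eta_i)$. In particular,
\begin{equation}\label{first}
\ep_1=\bep_1(1+o(\bep_1)),\qquad |y_1-x_1|=o(\bep_1),\qquad\theta_1=O(\bep_1^{\,p_1+2}).
\end{equation}
If $\bep_2\ge\bep_1^{\,2}$, then $\Gamma\to0$, $\ep_2\sim\bep_2$ and $\zeta_2\to0$, as claimed.

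Assume now that $\bep_2<\bep_1^{\,2}$. Then \eqref{Fi} and \eqref{pot} give $\ep_2+|y_2-x_2|\le C\bep_1^{\,2}$. With \eqref{first}, this yields
\[
t\to0,\qquad d=\frac{|x_1-x_2|}{\bep_1}+o(1),\qquad \frac{q(d)}{\ep_1}\sim A_0 .
\]
Proposition \ref{needle} therefore applies. In \eqref{balance} we may replace $\ln t$ by $\ln\ep_2$. Indeed, if $\ep_2^{p_2}\ge A_0$, then $B$ is negligible in either form. If $\ep_2^{p_2}<A_0$, then $|\ln\ep_2|\ge c/\bep_1$, so $\ln t\sim\ln\ep_2$. With $s=\ep_2/\bep_2$, we obtain
\[
s^{p_2+2}+\Gamma s^2\,\frac{\ln^2\bep_2}{\ln^2(s\bep_2)}\to1 .
\]
In particular $s\le1+o(1)$.

If $\Gamma$ is bounded, then $s$ stays away from $0$. The quotient of logarithms tends to $1$ and $B=O(\ep_2^{p_2})$, which proves (i). If $\Gamma\to\infty$, then $s\to0$, and so $\ep_2/|\ln\ep_2|\sim\sqrt{\eta_2/\pi}\,/A_0$. Inverting this relation gives (ii). \qed

\section{Mass Concentration: Case of $x_1=x_2$}

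In this section we assume \eqref{common} and $t\le1$. We write $H=H_p$ and $z_i=y_i/\ep_1$, and we set
\[
P(t,z_1,z_2)=H(z_1)+t^pH(z_2/t),\qquad
\K=D(w_1)+t^{-2}D(w_2)+\beta\int\omega w_1^2 .
\]
By Lemma \ref{basic},
\begin{equation}\label{id}
\ep_1^2\en=\eta_1+\eta_2t^{-2}+\ep_1^{p+2}P(t,z_1,z_2)\Big(1+O\big(\ep_1\sqrt\en\big)\Big)+\K .
\end{equation}
Since eventually $\eta_2\le\ep_2^2\en\le t^2$, we also have
\begin{equation}\label{logt}
|\ln t|\le\tfrac12|\ln\eta_2| .
\end{equation}

\subsection{Energy estimates}

Call a sequence $(t,d)$ {\em admissible} if $0<t\le1$, $t\to t_0$, and either $t_0=0$ or $d\to\infty$. For such a sequence put $\vs=(t^{-1}-1)d$ and
\[
\Phi(t,d)=
\begin{cases}
2\pi q(d)^2/|\ln t|,&t_0=0,\\
J(t_0)\,q(d)^2,&0<t_0<1,\\
\pi^{3/2}\beta c_*^4\,d^{-1/2}e^{-2d}e^{-\vs}I_0(\vs),&t_0=1.
\end{cases}
\]
In all cases $\Phi\to0$. If $d\to\infty$, then $\Phi(t,d+s)\sim e^{-2s}\Phi(t,d)$ for each fixed $s\in\R$. The next two lemmas identify $\Phi$ as the interaction energy. In their proofs we rotate so that $\xi=-dn$.

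\begin{lem}\label{lower}
We always have $\K\ge c\,q(d)^2/(1+|\ln t|)$. If $(t,d)$ is admissible, then $\K\ge(1-o(1))\Phi(t,d)$.
\end{lem}

\noindent{\bf Proof.}
By \eqref{G}, $\mathcal G:=\int\omega\,(G*\omega)=\frac1{2\pi}|\ln t|+O(1)$. For every $\chi\in H^1$,
\begin{equation}\label{cap}
\Big|\int\omega\chi\Big|\le\sqrt{\mathcal G}\,\|\chi\|_{H^1}.
\end{equation}
Also $\int\omega q\ge cq(d)$, and $\int\omega q\sim q(d)$ if $t\to0$. On the other hand,
\begin{equation}\label{split}
\int\omega q=\int\omega w_1-\int\omega\phi_1\le\sqrt{\K/\beta}+\Big|\int\omega\phi_1\Big| .
\end{equation}
Since $\|\phi_1\|_{H^1}^2\le C\K$, the first assertion follows.

Let $t_0<1$. We may assume that $\K\le C\Phi$. Along a subsequence, $\hat\phi=\phi_1/\sqrt\Phi$ converges weakly in $H^1$ to some $\phi_0$. Since $\langle\phi_1,q\rangle=-\frac12\|\phi_1\|_2^2$, we have $\phi_0\perp q$, and so $\langle\mathcal L\phi_0,\phi_0\rangle\ge0$. Multiplication by $Q$ is compact from $H^1$ to $L^2$, so \eqref{exp} gives
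\begin{equation}\label{escape}
D(w_1)\ge\Phi\big(\|\hat\phi-\phi_0\|_{H^1}^2-o(1)\big).
\end{equation}

If $t_0=0$, then $\Phi\mathcal G\sim q(d)^2$ and $\K=o(q(d)^2)$. Approximating $\phi_0$ in $H^1$ by bounded functions and using \eqref{cap}, we get $\int\omega\phi_0=o(\sqrt{\mathcal G})$. Now \eqref{cap} and \eqref{split} give $\|\hat\phi-\phi_0\|_{H^1}\ge1-o(1)$, and \eqref{escape} proves the claim.

If $0<t_0<1$, let $\chi$ be a weak limit of $\sqrt{J(t_0)}\,(\hat\phi-\phi_0)(\xi+\cdot)$. Since $d\to\infty$, we have $w_1(\xi+\cdot)/q(d)\to e^{n\cdot x}+\chi$ in $L^2_{\rm loc}$. Also $\omega(\xi+\cdot)\to q_{t_0,0}^2$ in $L^1$. By \eqref{escape} and Fatou's lemma,
\[
\liminf\frac\K{q(d)^2}\ge\|\chi\|_{H^1}^2+\beta\int q_{t_0,0}^2(e^{n\cdot x}+\chi)^2\ge J(t_0).
\]

Finally let $t_0=1$, and put $\Omega_R=\R^2\setminus(B_R(0)\cup B_R(\xi))$. Write
\[
w_1\sqrt\omega-q\,q_{t,\xi}=\phi_1\sqrt\omega+q\,(\sqrt\omega-q_{t,\xi}).
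\]
On $\Omega_R$ both $q$ and $\sqrt\omega$ are at most $Ce^{-R/2}$. Moreover $\|\phi_1\|_2^2+\|\phi_2\|_2^2\le C\K$. Hence
\[
\sqrt\beta\,\|q\,q_{t,\xi}\|_{L^2(\Omega_R)}\le(1+Ce^{-R/2})\sqrt\K .
\]
By Lemma B in the appendix, the left side is asymptotic to $\sqrt\Phi$. Letting $R\to\infty$ finishes the proof. \qed

\begin{lem}\label{upper}
Let $\ep>0$, $t'$, $z_1'$, $z_2'$ be sequences such that $(t',d')$ is admissible, where $d'=|z_1'-z_2'|$. With $\Phi'=\Phi(t',d')$,
\[
\ep^2\en\le\big(\eta_1+\ep^{p+2}P(t',z_1',z_2')\big)\big(1+O(\sqrt{\Phi'})\big)+\eta_2t'^{-2}+(1+o(1))\Phi' .
\]
\end{lem}

\noindent{\bf Proof.}
We omit the primes and put $\xi=z_2-z_1$. It suffices to find $v$ with $\|v\|_2=1$, $0\le v\le2q$ and
\begin{equation}\label{v}
\|v-q\|_{H^1}^2+\beta\int q_{t,\xi}^2v^2\le(1+o(1))\Phi .
\end{equation}
Indeed, $D(v)\le\|v-q\|_{H^1}^2$ by \eqref{exp}, and the lemma then follows by evaluating $E$ at $\big(\ep^{-1}v(\ep^{-1}x-z_1),\,q_{t\ep,\ep z_2}\big)$.

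If $t_0=1$, take $v=q$ and use Lemma B. Otherwise take $v=\tilde v/\|\tilde v\|_2$, where $\tilde v=q\,(1-\varphi(\cdot-\xi))$ and $0\le\varphi\le1$ is chosen below. In both remaining cases $\int q^2\varphi(\cdot-\xi)=o(\sqrt\Phi)$. Hence $\|v-\tilde v\|_{H^1}=o(\sqrt\Phi)$, and it is enough to check \eqref{v} for $\tilde v$.

If $t_0=0$, let $r=t|\ln t|$ and $\varphi=\min\{1,\ln_+(1/|x|)/|\ln r|\}$. Then $\|\varphi\|_1+\|\varphi\|_2=O(1/|\ln t|)$. Since $q(\xi+x)=q(d)(1+O(|x|))$ on $B_1(0)$, we get
\[
\|\tilde v-q\|_{H^1}^2\sim\frac{2\pi q(d)^2}{|\ln t|}.
\]
As $\tilde v=0$ on $B_r(\xi)$, \eqref{q} gives $\int q_{t,\xi}^2\tilde v^2\le Ct\,q(d)^2=o(\Phi)$.

If $0<t_0<1$, let $\chi$ be the minimizer for $J(t_0)$. By Lemma A, $-e^{n\cdot x}\le\chi\le0$. Let $\chi_R$ be $\chi$ multiplied by a standard cut-off at radius $R$, and take $\varphi=-e^{-n\cdot x}\chi_R$. For fixed $R$ we have $(\tilde v-q)(\xi+\cdot)/q(d)\to\chi_R$ in $H^1$. By \eqref{q} and dominated convergence, the left side of \eqref{v} for $\tilde v$, divided by $q(d)^2$, tends to the value of the functional in \eqref{J} at $\chi_R$. Letting $R\to\infty$ sufficiently slowly proves \eqref{v}. \qed

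\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Given a large distance $d'$, we always place the trial centers as follows: $z_1'=-z_2'$ if $p\ge1$, and $z_2'=0$ if $p<1$. By \eqref{H}, uniformly in $t'\le1$,
\begin{equation}\label{M}
P(t',z_1',z_2')=M(t',d')+O(d'^{\,p-2}),\qquad M(t,d):=c_pd^p+\iota h_pt^p,
\end{equation}
where $\iota=1$ for $p<1$ and $\iota=0$ for $p\ge1$. Note that $L\le\frac12|\ln\eta_1|$, so $\sqrt\eta$ is smaller than every power of $1/L$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.} We may pass to subsequences, and we assume that $t\to t_0$.

\smallskip
{\em Step 1: The leading order.} Fix $\delta\in(0,1)$ and apply Lemma \ref{upper} with $\ep=\ep_*$ and $d'=(1+\delta)L$, so that $q(d')^2\le C\sigma^{1+\delta}$. We distinguish two cases.
\begin{itemize}
\item If $\eta_2\le\eta_1^2$, take $t'=\eta_2^{1/8}$. Then $\eta_2t'^{-2}=o(\eta)$ and $\Phi'\le C\sigma^\delta\eta_1=o(\eta)$.
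\item If $\eta_2>\eta_1^2$, take $t'=1-\delta$. Then $\sigma\le2\eta_1|\ln\eta_1|$, and again $\Phi'=o(\eta)$.
\end{itemize}
Letting $\delta\to0$, we obtain
\begin{equation}\label{up}
\en\le(1+o(1))\min_{\ep>0}\big\{\eta\ep^{-2}+c_p(L\ep)^p\big\}=(1+o(1))\frac{p+2}p\,\eta\ep_*^{-2}.
\end{equation}

Since $\ep_1^p\le C\en$, it follows that $\K\le\ep_1^2\en\le C\en^{(p+2)/p}\le C\eta L^2$. Lemma \ref{lower} and \eqref{logt} then give $q(d)^2\le C\sigma L^2$, that is, $d\ge(1-o(1))L$. By \eqref{H},
\[
P(t,z_1,z_2)\ge(1-o(1))(|z_1|^p+|z_2|^p)\ge(1-o(1))c_pd^p .
\]
Thus \eqref{id} gives $\en\ge(1-o(1))\big(\eta\ep_1^{-2}+c_p(d\ep_1)^p\big)$. Comparison with \eqref{up} proves (i) and shows that
\begin{equation}\label{pos}
|z_1|^p+|z_2|^p\sim c_pL^p,\qquad \ep_1^2\en=O(\eta),\qquad \ep_1^{p+2}\sim\frac{2\eta}{pc_pL^p}.
\end{equation}
In particular $\|\phi_i\|_{H^1}=O(\sqrt\eta)$.

\smallskip
{\em Step 2: The positions.} We prove (iv) together with the bound
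\begin{equation}\label{PM}
P(t,z_1,z_2)\ge M(t,d)-o(L^{p-1}).
\end{equation}
For $p\ge1$, \eqref{PM} follows from $H(z)\ge|z|^p$. For $p>1$, \eqref{pos} and strict convexity give $z_1+z_2=o(L)$.

Let $p=1$. Translating both components together gives $\int\frac x{|x|}(u_1^2+u_2^2)=0$. Hence
\[
\nabla H(z_1)+\nabla H(z_2/t)=O(\sqrt\eta).
\]
Since $1-H'(|z_1|)\ge cL^{-2}$, we get $1-H'(|z_1|)\sim1-H'(|z_2|/t)$. One of $|z_1|$, $|z_2|/t$ is at least $d/2$. By \eqref{H}, both tend to infinity and $|z_1|\sim|z_2|/t$. The displayed identity also shows that the two vectors have asymptotically opposite directions. Thus $z_1+z_2/t=o(L)$.

Let $p<1$. By \eqref{pos} and strict subadditivity of $r^p$, there is an index $j$ with $r:=|z_j|=o(L)$. Put $t_1=1$ and $t_2=t$. Since $H(z)\ge h_p+c\min\{|z|^2,|z|^p\}$ and $t_j\le1$, the $j$th term of $P$ is at least $h_pt_j^p+c\min\{r^2,r^p\}$. By \eqref{H}, the other term is at least $d^p-CL^{p-1}r-CL^{p-2}$. We absorb $CL^{p-1}r$, using Young's inequality if $r\le1$ and $r=o(L)$ if $r>1$. This gives
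\[
P(t,z_1,z_2)\ge d^p+h_pt_j^p+\frac c2\min\{r^2,r^p\}-o(L^{p-1}),
\]
which implies \eqref{PM}. Translating both components by $-y_2$ cannot lower the energy. So \eqref{pot} and \eqref{M} give $P(t,z_1,z_2)\le d^p+h_pt^p+o(L^{p-1})$. Consequently $r\to0$ and $t_j^p-t^p\to0$, which proves (iv).

\smallskip
{\em Step 3: A comparison inequality.} Set
\[
\alpha=\frac{L\eta_2}\eta,\qquad \gamma=\frac{\iota h_p\ep_1^{p+2}L}\eta=\iota\,\frac{2h_p}pL^{1-p}(1+o(1)).
\]
Fix $s\in\R$ and apply Lemma \ref{upper} with $\ep=\ep_1$, $d'=d+s$, and any convergent $t'$ for which $\Phi(t',d)=O(\eta)$. We combine the result with \eqref{id} and \eqref{PM}, cancel $\eta_1$, and multiply by $L/\eta$. By \eqref{pos},
\begin{equation}\label{key}
\alpha(t^{-2}-t'^{-2})+\gamma(t^p-t'^p)+\frac{L\K}\eta\le2s+(e^{-2s}+o(1))\frac{L\Phi(t',d)}\eta+o(1).
\end{equation}

Put $Z=L\Phi(t,d)/\eta$. By Lemma \ref{lower}, $L\K/\eta\ge(1-o(1))Z$. In particular $\Phi(t,d)=O(\eta)$, so $t'=t$ is allowed in \eqref{key}. Taking $s=1$ shows that $Z$ is bounded. Every limit point $Z_0$ then satisfies $Z_0\le2s+e^{-2s}Z_0$ for all $s\in\R$, which forces $Z_0=1$. Thus
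\begin{equation}\label{Z}
\Phi(t,d)\sim\eta/L .
\end{equation}
Optimizing \eqref{key} over $s$, we conclude that if $\Phi(t',d)/\Phi(t,d)\to\lambda\in[0,\infty)$, then
\begin{equation}\label{key2}
\limsup\big[\alpha(t^{-2}-t'^{-2})+\gamma(t^p-t'^p)\big]\le\ln\lambda,
\end{equation}
with the convention $\ln0=-\infty$.

\smallskip
{\em Step 4: The ratio of the widths.} For $p\ge1$ we have $\alpha=\kappa$ and $\gamma=0$. For $p<1$ we have $\gamma\to\infty$ and $\alpha/\gamma\sim p\kappa/(2h_p)$. We may assume that $\kappa\to\kappa_0\in[0,\infty]$.

Suppose $0<t_0<1$. Take $t'=\tau\in(0,1)$ in \eqref{key2}, so that $\lambda=J(\tau)/J(t_0)$. The choice $\tau>t_0$ shows that $\kappa_0<\infty$. If $p\ge1$, then $t_0$ minimizes $\kappa_0\tau^{-2}+\ln J(\tau)$. By Lemma A, this forces $\kappa_0>0$, and the minimum point is unique. If $p<1$, dividing by $\gamma$ shows that $t_0$ minimizes $\frac{p\kappa_0}{2h_p}\tau^{-2}+\tau^p$ on $(0,1)$. Hence $\kappa_0=h_pt_0^{p+2}$.

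Suppose $t_0=1$. Take $t'=\tau<1$; then $\lambda=0$ by Lemma B. If $p\ge1$, \eqref{key2} gives $\kappa_0=\infty$. If $p<1$, it gives $\frac{p\kappa_0}{2h_p}(\tau^{-2}-1)\ge1-\tau^p$. Letting $\tau\to1$ yields $\kappa_0\ge h_p$.

Suppose $t_0=0$. Proposition \ref{needle} applies, because $\theta_1=O(\eta)$, $d\sim L$, and $y_2=o(\ep_1)$ when $p<1$. By \eqref{Z}, $\ep_1^2B\sim\eta/(L|\ln t|)$. Using \eqref{pos}, the balance law becomes
\[
\frac{\eta_2}\eta\sim\frac{h_pt^{p+2}}{c_pL^p}+\frac{t^2}{2L|\ln t|}.
\]
Hence $\kappa_0=0$. For $p<1$ this is the relation in (iii). For $p\ge1$ the first term on the right is negligible, so $t^2\sim2\kappa|\ln t|\sim\kappa|\ln\kappa|$.

The three cases correspond to disjoint ranges of $\kappa_0$. This proves (ii) and (iii). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.}
Here $\sigma\to0$, $L\sim\frac12|\ln\eta|$ and $\kappa\to\infty$. Theorem \ref{thm2} gives $t\to1$ and the first assertion. In particular $\vs=o(d)$.

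For $0\le\vs'=o(d)$ let $t'=(1+\vs'/d)^{-1}$. Since $\alpha\sim\vartheta d$ and $\gamma=o(d)$, the bracket in \eqref{key2} equals $(2\vartheta+o(1))(\vs-\vs')$. Recall that $e^{-\vs}I_0(\vs)\sim(2\pi\vs)^{-1/2}$ as $\vs\to\infty$. If $\vs\to\infty$ along a subsequence, the choice $\vs'=\vs/2$ gives $\lambda=\sqrt2$, contradicting \eqref{key2}. Hence $\vs$ is bounded.

Taking $\vs'$ constant in \eqref{key2}, we see that every limit point of $\vs$ minimizes
\[
(2\vartheta-1)\vs'+\ln I_0(\vs')\qquad\text{over }\vs'\ge0 .
\]
The derivative $I_1/I_0$ of $\ln I_0$ increases strictly from $0$ to $1$. Thus $\vs\to\vs_0$, which gives the expansion of $\ep_1/\ep_2=1+\vs/d$. Taking logarithms in \eqref{Z} gives the expansion of $d$. \qed

\subsection{Proof of Theorem \ref{thm4}}

Now $|\ln\eta_2|\ge c/\eta_1$. Hence $t'=\sqrt{\eta_2}/\eta_1$ satisfies $|\ln t'|\sim\frac12|\ln\eta_2|$ and $\eta_2t'^{-2}=o(\eta_1)$. For fixed $s',z_1',z_2'$, apply Lemma \ref{upper} with $\ep=s'\eta_1^{1/(p+2)}$. Since
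\[
\frac{\Phi'}{\eta_1}\to\frac{4\pi}{\sigma_0}q^2(z_1'-z_2'),\qquad P(t',z_1',z_2')\to H(z_1')+|z_2'|^p,
\]
we obtain $\limsup\eta_1^{-p/(p+2)}\en\le\inf\mathcal R$.

By \eqref{id}, it follows that $s:=\ep_1\eta_1^{-1/(p+2)}\asymp1$, that $z_1,z_2$ are bounded, and that $\K=O(\eta_1)$. The first bound in Lemma \ref{lower} then forces $t\to0$. The second bound and \eqref{logt} give $\K\ge(4\pi-o(1))q(d)^2/|\ln\eta_2|$. Inserting this in \eqref{id}, we get
\[
\eta_1^{-p/(p+2)}\en\ge\mathcal R(s,z_1,z_2)-o(1).
\]
This proves the assertions on the energy and on the limit points. If $\sigma_0=\infty$, the only minimum point of $\mathcal R$ is $\big((2/(ph_p))^{1/(p+2)},0,0\big)$.

Finally, Proposition \ref{needle} applies and gives
\[
2\eta_2t^{-2}\sim ph_p\ep_1^{p+2}t^p+\frac{2\pi q(d)^2}{\ln^2t}.
\]
The first term on the right is negligible, since $q(d)\asymp1$ and $t\to0$. Thus $t/|\ln t|\sim\sqrt{\eta_2/\pi}\,/q(d)$, and the formula for $t$ follows. \qed

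\section{Appendix: Two Auxiliary Lemmas}

\noindent{\bf Lemma A.} {\em The minimizer in \eqref{J} satisfies $-e^{n\cdot x}\le\chi\le0$. The function $J$ is positive and strictly increasing on $(0,1)$, and $\ln J$ is a strictly convex function of $\tau^{-2}$.}

\medskip
\noindent{\bf Proof.}
After the change of variables $x\mapsto\tau x$, and with $U=\beta q^2$,
\[
J(\tau)=\min_\chi\int\big(|\nabla\chi|^2+\tau^2\chi^2+U\psi^2\big),\qquad\psi=e^{\tau n\cdot x}+\chi .
\]
This is finite for $\tau<1$. The unique minimizer solves $(-\Delta+\tau^2+U)\chi=-Ue^{\tau n\cdot x}$. Hence $\chi\in H^2$, $\chi\le0$, and $\chi\to0$ at infinity. Since $(-\Delta+\tau^2+U)\psi=0$ and $\liminf_{|x|\to\infty}\psi\ge0$, the maximum principle gives $\psi\ge0$.

For $\rho\ge0$, $\rho\not\equiv0$, with $\int\rho^2/U<\infty$, set
\[
N_\rho(\tau)=\max_\pm\int\rho\,e^{\pm\tau n\cdot x},\qquad
S_\rho(\tau)=\int\frac{\rho^2}U+\int\frac{|\hat\rho(k)|^2}{|k|^2+\tau^2}\,dk,
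\]
where $\hat\rho$ is the unitary Fourier transform. Apply the Cauchy--Schwarz inequality to $\int\rho e^{\tau n\cdot x}=\int\rho\psi-\int\rho\chi$, and do the same with $-n$ in place of $n$. This gives $N_\rho^2\le S_\rho J$, with equality for $\rho=U\psi$. Therefore
\[
\ln J(\tau)=\max_\rho\big\{2\ln N_\rho(\tau)-\ln S_\rho(\tau)\big\},
\]
and the maximum is attained for each $\tau$.

The function $\ln N_\rho$ is even and convex on $(-1,1)$. It is thus non-decreasing on $(0,1)$, and hence convex in $s=\tau^{-2}$. Since $(|k|^2+\tau^2)^{-1}=s/(1+s|k|^2)$, the function $S_\rho$ is strictly increasing and concave in $s$. So each function under the maximum is strictly increasing in $\tau$ and strictly convex in $s$. An attained maximum inherits both properties. \qed

\medskip
\noindent{\bf Lemma B.} {\em Let $t\le1$, $t\to1$ and $d=|\xi|\to\infty$. Then $\Phi(t,d)/q(d)^2\to\infty$, and for each fixed $R>0$,}
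\[
\beta\int_{\R^2}q^2q_{t,\xi}^2\sim\beta\int_{\Omega_R}q^2q_{t,\xi}^2\sim\Phi(t,d).
\]

\noindent{\bf Proof.}
We have $\Phi/q(d)^2\asymp(d/(1+\vs))^{1/2}\to\infty$, because $\vs=o(d)$. Let $r_1=|x|$, $r_2=|x-\xi|$ and
\[
T(x)=c_*^4\,\frac{e^{-2r_1-2r_2/t}}{r_1r_2}.
\]
In the elliptic coordinates $r_{1,2}=\frac d2(\cosh s\pm\cos\varphi)$, with $s>0$ and $0\le\varphi<2\pi$, the area element is $r_1r_2\,ds\,d\varphi$. Hence
\[
\begin{split}
\beta\int T&=\beta c_*^4\int_0^\infty e^{-(2d+\vs)\cosh s}ds\int_0^{2\pi}e^{\vs\cos\varphi}d\varphi\\
&=2\pi\beta c_*^4K_0(2d+\vs)I_0(\vs)\sim\Phi(t,d).
\end{split}
\]
For every fixed $R'$, the integrals of $T$ and of $q^2q_{t,\xi}^2$ over $B_{R'}(0)\cup B_{R'}(\xi)$ are $O(q(d)^2)=o(\Phi)$. On $\Omega_{R'}$, the quotient $q^2q_{t,\xi}^2/T$ is uniformly close to $1$ when $R'$ is large and $t$ is close to $1$. Letting $R'\to\infty$ proves the lemma. \qed

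\begin{thebibliography}{99}

\bibitem{BC} W. Bao, Y. Cai, Ground states of two-component Bose--Einstein condensates with an internal atomic Josephson junction, East Asian J. Appl. Math. 1 (2011) 49--81.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. Math. Suppl. Stud. 7A (1981) 369--402.

\bibitem{GLS} Q. Guo, W. Li, S. Song, Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints, arXiv:2611.21061.

\bibitem{GLWZ} Y. Guo, S. Li, J. Wei, X. Zeng, Ground states of two-component attractive Bose--Einstein condensates I: Existence and uniqueness, J. Funct. Anal. 276 (2019) 183--230.

\bibitem{GLZ} Y. Guo, Y. Luo, Q. Zhang, Minimizers of mass critical Hartree energy functionals in bounded domains, J. Differential Equations 265 (2018) 5177--5211.

\bibitem{GS} Y. Guo, R. Seiringer, On the mass concentration for Bose--Einstein condensates with attractive interactions, Lett. Math. Phys. 104 (2014) 141--156.

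\bibitem{GZZ2} Y. Guo, X. Zeng, H.-S. Zhou, Blow-up solutions for two coupled Gross--Pitaevskii equations with attractive interactions, Discrete Contin. Dyn. Syst. 37 (2017) 3749--3786.

\bibitem{GZZ} Y. Guo, X. Zeng, H.-S. Zhou, Blow-up behavior of ground states for a nonlinear Schr\"odinger system with attractive and repulsive interactions, J. Differential Equations 264 (2018) 1411--1441; arXiv:1710.01096.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989) 243--266.

\bibitem{LY} E. H. Lieb, J. Yngvason, The ground state energy of a dilute two-dimensional Bose gas, J. Stat. Phys. 103 (2001) 509--526.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 109--145, 223--283.

\bibitem{N} D.-T. Nguyen, Blow-up profile of 2D focusing mixture Bose gases, arXiv:1911.07810.

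\bibitem{PZZZ} W. Peng, X. Zeng, Q. Zhang, H.-S. Zhou, Critical surface for two component Bose--Einstein condensates, arXiv:2609.27316.

\bibitem{W1} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983) 567--576.

\bibitem{W2} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985) 472--491.

\end{thebibliography}

\end{document}
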